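\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bY}{\mathbf Y}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Closed Bott-Chern Forms and Arithmetic Flag Varieties}
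\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cE$ be a hermitian principal bundle for a complex reductive group, and let $Y$ be a bundle of flags of $\cE$, of any type. We compute every closed Bott-Chern form of the tautological flag over $Y$ in terms of characteristic forms, with no assumption on the curvature of $\cE$. The result is applied to give generators and relations for the tautological arithmetic Chow ring of every complete flag variety. We also present the Arakelov Chow ring of every hermitian symmetric flag variety.
\end{abstract}

\section{Introduction}

The Chow ring of a flag variety is obtained from a ring of polynomials by setting the Weyl group invariants equal to zero. In the arithmetic Chow ring of Gillet and Soul\'e [GS1], [GS2] these relations acquire a right hand side, which is a secondary form of the kind introduced by Bott and Chern [BC]. To describe arithmetic intersections by algebra alone, one would like to write such forms as polynomials in Chern forms. This can only be done if they are closed.

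Tamvakis [T1], extending a calculation of Maillot [Ma], did it for a short exact sequence with induced metrics and projectively flat middle term. He deduced a presentation of the Arakelov Chow ring of the grassmannian, and later treated the Lagrangian and even orthogonal grassmannians [T3], [T4]. For longer flags the Bott-Chern forms of invariant polynomials are usually not closed. In the classical types, [T2], [T5] and [T6] give algorithms which compute with invariant differential forms instead. Mourougane [Mou] calculated Bott-Chern forms on the projective bundle of an arbitrary hermitian bundle, and Kaiser and K\"ohler [KK] obtained the height of every flag variety from the Jantzen sum formula.

We show here that closedness is the only obstruction. Take any reductive group $G$, any parabolic subgroup $P$ and any hermitian $G$-bundle. Each of the standard relations $f$ in the cohomology of the associated flag bundle has a Bott-Chern form $\wt f$. Theorem \ref{main} states that whenever $\wt f$ is closed, it is an explicit sum of characteristic forms, one for each Levi subgroup of relative rank one. For complete flags the formula is
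\begin{equation}\label{intro}
\wt f=\sum_{\alpha>0}\int_0^1\frac{f(x)-f(x-t\,\alpha(x)\alpha^\vee)}{t\,\alpha(x)}\,dt,
\end{equation}
where $\alpha$ runs over the positive roots and the resulting polynomial is evaluated on the first Chern forms of the tautological line bundles. Thus the three restrictions in [T1], on the group, on the length of the flag and on the curvature, are replaced by one necessary condition.

Our main application is to arithmetic flag varieties. Postnikov, Shapiro and Shapiro [PSS] found the relations among the curvature forms of homogeneous line bundles on $G/B$, and asked how their algebra is linked to arithmetic Schubert calculus. Formula (\ref{intro}) lifts each of their relations to the arithmetic Chow ring. This gives a presentation, in every Lie type, of the ring generated by the homogeneous hermitian line bundles and the cohomology classes at infinity. We also give one presentation for the Arakelov Chow rings of all hermitian symmetric $G/P$, including the two exceptional ones. For the remaining parabolic subgroups we lift every relation among the characteristic forms, but we do not find generators for the ideal of these relations. That question concerns only the complex manifold, and was raised in [PSS], \S 5.

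The plan is the following. Section \ref{roots} introduces the operators which appear in our formula, and \S\ref{herm} sets up Bott-Chern forms for principal bundles. Their fibre integrals are found in \S\ref{fibre}, and the main theorem is proved in \S\ref{closed}. In \S\ref{projflat} we extend the harmonic number formula of [T1] to all groups and show that its hypotheses are the right ones. Sections \ref{arith} and \ref{rings} contain the arithmetic, which is not used earlier.

\section{Invariants and root operators}\label{roots}

Let $G$ be a connected complex reductive group, $T$ a maximal torus, and $K$ a maximal compact subgroup containing the compact part of $T$. Let $\Phi\supset\Phi^+$ be the roots and a choice of positive roots, $W$ the Weyl group, and $B\supset T$ the Borel subgroup with the {\em negative} roots. With this convention dominant weights give semipositive line bundles on $G/B$. Denote by $S$ the ring of real polynomial functions on $X_*(T)\otimes\R$.

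All our Levi subgroups contain $T$. Such a subgroup $M$ has roots $\Phi_M$, positive roots $\Phi_M^+=\Phi_M\cap\Phi^+$, Weyl group $W_M$ and compact form $M_c=M\cap K$. We write $S^M$ for the ring of $W_M$-invariants in $S$, and view its elements as invariant polynomials on the Lie algebra of $M$. It is spanned by the {\em power sums} $p_k^V=\sum_\mu\mu^k$, where $\mu$ runs over the weights, with multiplicity, of a representation $V$ of $M$. The same holds over $\Q$. Put
\[
\delta_M=\frac1{|W_M|}\prod_{\alpha\in\Phi_M^+}\alpha,\qquad
\partial_Mf=\frac{\sum_{w\in W_M}\sgn(w)\,wf}{\prod_{\alpha\in\Phi_M^+}\alpha}.
\]
The map $f\mapsto\delta_M\partial_Mf$ is antisymmetrization under $W_M$, so that
\begin{equation}\label{anti}
\partial_G(\delta_M\partial_Mf)=\partial_Gf.
\end{equation}
If $L\subset M$ are Levi subgroups, then $S^L$ is a free $S^M$-module of rank $|W_M/W_L|$, and the pairing $(f,g)\mapsto\partial_M(\delta_Lfg)$ on it is perfect (cf.\ [Dem]).

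For a root $\alpha$ define $D_\alpha:S\to S$ by
\[
D_\alpha f(x)=\int_0^1\frac{f(x)-f(x-t\,\alpha(x)\alpha^\vee)}{t\,\alpha(x)}\,dt.
\]
Clearly $D_{-\alpha}=-D_\alpha$ and $wD_\alpha=D_{w\alpha}w$. If $g$ is constant in the direction $\alpha^\vee$, the substitution $s=1-2t$ gives
\begin{equation}\label{odd}
D_\alpha(g\alpha^k)=2O_k\,g\alpha^{k-1},\qquad\text{where }\ O_k=\sum_{j\leqslant k,\ j\text{ odd}}\frac1j .
\end{equation}
In particular $D_\alpha$ sends $s_\alpha$-antiinvariants to $s_\alpha$-invariants.

Now fix $L$. For $M\supset L$ define $\tau_M:S^L\to S^M$ by
\[
\tau_Mf=\partial_M\sum_{\alpha\in\Phi_M^+}D_\alpha(\delta_Lf).
\]
The roots of $L$ contribute nothing to this sum, by the last remark. Let $\Sigma(L)$ be the set of Levi subgroups $M\supset L$ whose semisimple rank exceeds that of $L$ by one. Each root outside $\Phi_L$ belongs to exactly one of them, so (\ref{anti}) gives
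\begin{equation}\label{split}
\tau_Gf=\sum_{M\in\Sigma(L)}\partial_G(\delta_M\tau_Mf).
\end{equation}
For each $M\in\Sigma(L)$ choose dual homogeneous bases $\{b_\nu\}$ and $\{b_\nu^*\}$ of $S^L$ over $S^M$, and set
\begin{equation}\label{DM}
D_Mf=\sum_\nu b_\nu^*\,\tau_M(b_\nu f).
\end{equation}
This operator on $S^L$ lowers degrees by one and involves only the root system of $M$. Our results hold for any choice of the bases.

\medskip\noindent{\bf Examples.} (a) If $L=T$, the groups $M$ correspond to the positive roots $\alpha$. Take the basis $1,\alpha/2$, with dual basis $\alpha/2,1$. Since $O_{k+1}=O_k$ for $k$ odd, (\ref{odd}) shows that $D_M=D_\alpha$.

(b) If $G=GL_n$ and $L$ is block diagonal, then $M$ is obtained by merging two blocks, not necessarily adjacent. Let their variables be $x_1,\ldots,x_r$ and $y_1,\ldots,y_s$, with $x_i-y_j\in\Phi^+$. We may take
\[
D_Mf=\tau_M\Bigl(f\prod_{i,j}(x_i-z_j)\Bigr)\Big|_{z=y}.
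\]
Indeed $\partial_M(\delta_Lf\prod(x_i-z_j))|_{z=y}=f$, as only the trivial coset of $W_L$ contributes. The expansion of $\prod(x_i-z_j)$ in Schur polynomials has $\binom{r+s}r$ terms, and therefore supplies dual bases.

\section{Hermitian principal bundles}\label{herm}

For a complex manifold $X$, let $\wt A(X)$ be the space of sums of smooth $(p,p)$-forms modulo $\operatorname{Im}\partial+\operatorname{Im}\dbar$, and let $d^c=(\partial-\dbar)/4\pi i$. We call a class in $\wt A(X)$ {\em closed} if it has a $d$-closed representative. Exact forms vanish in $\wt A(X)$, closed forms act on it by multiplication, and $\eta\,dd^c\eta'=\eta'\,dd^c\eta$ there.

A {\em hermitian $G$-bundle} is a holomorphic principal $G$-bundle $\cE$ with a smooth reduction $\cE_c$ to $K$. Its Chern connection is a one-form $\theta$ on $\cE_c$, with curvature $\Theta$. Each $\phi\in S^G$ has a characteristic form $\phi(\cE)=\phi(\frac i{2\pi}\Theta)$.

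Let $P$ be a parabolic subgroup with Levi subgroup $L$. A {\em hermitian $P$-bundle} $\cP$ is a holomorphic principal $P$-bundle with a smooth reduction to $L_c$. The maps $P\to G$ and $P\to L$ produce from it hermitian bundles $\cE$ and $\cL$. We call $\cP$ {\em split} if it is induced from a hermitian $L$-bundle. For $G=GL_n$, a hermitian $P$-bundle is a hermitian vector bundle with a flag of subbundles, and $\cL$ is the collection of successive quotients with their induced metrics.

We shall use the following formula ([T1], Theorem 2). Let $0\to E'\to E\to E''\to0$ be exact, with metrics induced from $E$. In an adapted unitary frame let $K_E=(K_{ij})_{i,j=1,2}$, $K_{E'}$ and $K_{E''}$ be the curvature matrices multiplied by $i/2\pi$. Then the Bott-Chern class of the sequence for the $k$-th power sum is
\begin{equation}\label{cowen}
\wt{p_k}=k\int_0^1\Tr\bigl(K(u)^{k-1}-K(0)^{k-1}\bigr)_{11}\,\frac{du}u,
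\end{equation}
where the subscript denotes the upper left block and
\[
K(u)=uK_E+(1-u)\begin{pmatrix}K_{E'}&0\\K_{21}&K_{E''}\end{pmatrix}.
\]
The next proposition adapts [BiGS], [GS2] Theorem 1.2.2 and [T2] Theorem 1 to principal bundles.

\begin{prop}\label{bc}
For $\phi\in S^G$ there is exactly one rule assigning to each hermitian $P$-bundle on each $X$ a class $\wt\phi\in\wt A(X)$, which commutes with holomorphic pull-back, vanishes on split bundles, and satisfies $dd^c\wt\phi=\phi(\cL)-\phi(\cE)$. It is linear in $\phi$, and
\begin{equation}\label{leib}
\wt{\phi\psi}=\wt\phi\,\psi(\cL)+\phi(\cE)\,\wt\psi .
\end{equation}
\end{prop}
\pf Choose a cocharacter $\gamma$ of the centre of $L$ which is positive on the roots of $\g/\mathfrak p$. A unitary representation $V$ of $K$ is graded by the weights of $\gamma$, and the subspaces $V_{\leqslant j}$ are stable under $P$. We obtain exact sequences of hermitian vector bundles
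\begin{equation}\label{steps}
0\to\cV_{\leqslant j-1}\to\cV_{\leqslant j}\to\cV_j\to0,
\end{equation}
in which $\cV_j$ is associated to $\cL$. The sum of their classes $\wt{p_k}$ is a rule for $\phi=p_k^V$. Existence follows, since these polynomials span $S^G$.

Conjugation by $\gamma(z)^{-1}$ on $P$ extends holomorphically to $z=0$, where it is the projection to $L$. Applied to the transition functions of $\cP$, it gives a bundle on $X\times\C$. Over $X\times\C^*$ this is isomorphic to the pull-back of $\cP$, so it extends to $X\times\mathbb P^1$, with fibre $\cP$ at $\infty$ and a split fibre at $0$. Their hermitian structures extend, because $P/L_c$ is contractible. The difference of two rules is a class $\eta$ on $X\times\mathbb P^1$ with $dd^c\eta=0$, and in $\wt A(X)$ we have
\[
\eta|_0-\eta|_\infty=\int_{\mathbb P^1}\log|z|^2\,dd^c\eta=0.
\]
As $\eta|_0=0$, the rule is unique. Linearity and (\ref{leib}) follow from uniqueness.
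\epf

Now start from an arbitrary hermitian $G$-bundle $\cE$ on $X$. Its {\em flag bundle}
\[
\pi:Y_P=\cE/P=\cE_c/L_c\longrightarrow X
\]
carries the tautological hermitian $P$-bundle $\cE\to Y_P$, whose $L$-bundle we denote by $\cL$, or by $\cT$ when $P=B$. Every holomorphic reduction of $\cE$ to $P$ is the pull-back of this one by a section of $\pi$. We record three facts.

\smallskip\noindent
(i) The Chern connection of a subquotient of a hermitian vector bundle is obtained by orthogonal projection. Hence that of $\cL$ is the component of $\theta$ in $\fl=\operatorname{Lie}L$. In particular the forms $f(\cL)$ on the smooth manifold $\cE_c/L_c$ are the same for all parabolic subgroups with Levi subgroup $L$.

\smallskip\noindent
(ii) For the same reason the curvature matrices in (\ref{steps}) are linear in $\Theta$ plus quadratic in $\theta$. By (\ref{cowen}), $\wt\phi$ has a representative on $Y_P$ whose pull-back to $\cE_c$ is a polynomial in the components of $\theta$ and $\Theta$, with constant coefficients independent of $\cE$.

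\smallskip\noindent
(iii) For $f\in S^L$ the Gysin formula [BH] reads $\pi_*f(\cL)=\pm\,\partial_G(\delta_Lf)(\cE)$. It holds in de Rham cohomology, hence in $\wt A(X)$. The sign depends only on $P$, and is $+$ if $P\supset B$.

\smallskip
We need Bott-Chern forms for all the standard relations in the cohomology of $Y_P$. Put $R^L=S^L\otimes S^G$, identify $S^L$ with the first factor, and write $\phi'=1\otimes\phi$. For $f\in R^L$, let $f(\cL)$ be the form obtained by evaluating the first factor on $\cL$ and the second on $\cE$. The Weyl groups and the operators of \S\ref{roots} act on the first factor only.

Let $J^L$ be the kernel of the multiplication map $R^L\to S^L$. If $\phi_1,\ldots,\phi_l$ are basic invariants in $S^G$, then $J^L$ is generated by the regular sequence $\phi_i-\phi_i'$. For $f=\sum(\phi_i-\phi_i')g_i$ define the {\em Bott-Chern form of $f$} by
\[
\wt f=\wt f_P=\sum_i\wt\phi_i\,g_i(\cL)\ \in\wt A(Y_P).
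\]
The $g_i$ are unique up to Koszul relations, which contribute multiples of $\wt\phi_i\,dd^c\wt\phi_j-\wt\phi_j\,dd^c\wt\phi_i=0$. Thus $f\mapsto\wt f$ is well defined and $R^L$-linear, and $dd^c\wt f=f(\cL)$. By (\ref{leib}), the Bott-Chern form of $\phi-\phi'$ is $\wt\phi$ for every $\phi\in S^G$.

Suppose that $P\supset B$. The projection $\rho:Y_B\to Y_P$ is the complete flag bundle of $\cL$. Proposition \ref{bc}, applied to the group $L$, attaches to $g\in S^L$ a class $\beta_L(g)\in\wt A(Y_B)$. We extend $\beta_L$ to $R^L$ linearly over the second factor. Then
\begin{equation}\label{trans}
\wt f_B=\rho^*\wt f_P+\beta_L(f)\qquad\text{for }f\in J^L.
\end{equation}
For $f=\phi-\phi'$ this follows from uniqueness in Proposition \ref{bc}. To pass from $f$ to $fg$, with $g\in R^L$, multiply by $g(\cT)=g(\cL)+dd^c\beta_L(g)$. The right hand side becomes
\[
\rho^*\bigl(\wt f_P\,g(\cL)\bigr)+f(\cL)\beta_L(g)+\beta_L(f)g(\cT),
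\]
and the last two terms add up to $\beta_L(fg)$ by (\ref{leib}).

\section{Integrating Bott-Chern forms over the fibres}\label{fibre}

In this section $\cE$ is any hermitian $G$-bundle. We treat two special cases, and then show that they determine the general one.

\begin{prop}\label{rankone}
Let $G$ have semisimple rank one, with positive root $\alpha$. On $Y_B$ we have $\pi_*\wt\phi=(\partial_GD_\alpha\phi)(\cE)$ for all $\phi\in S^G$.
\end{prop}
\pf Locally on the base, the adjoint bundle of a hermitian $B$-bundle comes from a rank two hermitian bundle $E$ with a line subbundle $E'$, determined up to a twist. In the notation of (\ref{cowen}) put $\vartheta=K_{11}-K_{E'}=K_{E''}-K_{22}$. This form is unchanged by twisting, so it is globally defined. It is a constant times the product of the two off-diagonal entries of the connection matrix, whence $\vartheta^2=0$. Formula (\ref{cowen}) gives $\wt{p_2}=2\vartheta$. Since $\alpha^2=2p_2-p_1^2$, uniqueness shows that $\wt{\alpha^2}=4\vartheta$.

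Write $\Delta=\alpha^2(\cE)$ and $\kappa=K_{22}-K_{11}$. Then $\alpha(\cT)=\kappa+2\vartheta$, and (\ref{leib}) yields
\[
\wt{\alpha^{2m}}=4\vartheta\sum_{j=0}^{m-1}\kappa^{2j}\Delta^{m-1-j}.
\]
On $Y_B$ the form $\kappa$ is horizontal, and $\vartheta$ restricts to the invariant area form of mass one on each fibre. Let $A$ be a hermitian $2\times2$ matrix whose eigenvalues differ by $c$. Under unitary conjugation $A_{22}-A_{11}$ is uniformly distributed on $[-c,c]$, being a height function on a sphere. So the average of the polynomial $(A_{22}-A_{11})^{2j}$ is $((\Tr A)^2-4\det A)^j/(2j+1)$. Therefore $\pi_*(\vartheta\kappa^{2j})=\Delta^j/(2j+1)$, and
\[
\pi_*\wt{\alpha^{2m}}=4O_{2m}\Delta^{m-1}.
\]
This agrees with (\ref{odd}). Finally, $S^G$ is generated by $\alpha^2$ and the characters $\chi$ of $G$. As $\chi(\cT)=\chi(\cE)$ and $\wt\chi=0$, both sides are linear over the characters.
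\epf

\begin{prop}\label{vanish}
For any $G$ and $\phi\in S^G$ we have $\pi_*\bigl(\wt\phi\,\delta_G(\cT)\bigr)=0$, where $\pi:Y_B\to X$.
\end{prop}
\pf Let $\phi$ be homogeneous of degree $k>0$. By (ii), the part of the integrand of top vertical degree is an invariant volume form of $G/B$ times a universal polynomial in $\Theta$. Integration over the fibre averages this polynomial over $K$ (compare [DF]). The integral is thus $\psi(\cE)$, for an invariant polynomial $\psi$ of degree $k-1$ which does not depend on $\cE$.

Compose a Chevalley involution preserving $K$ with conjugation by a representative in $K$ of the longest element $w_0$. The resulting automorphism $\sigma$ of $G$ preserves $K$, $B$ and $T$, and acts on weights by $-w_0$. It fixes $\delta_G$ and multiplies invariants of degree $j$ by $(-1)^j$. Twist the action of $G$ on $\cE$ by $\sigma$. The complex manifold $Y_B$ does not change. By uniqueness in Proposition \ref{bc} the integrand is multiplied by $(-1)^k$, whereas $\psi(\cE)$ is multiplied by $(-1)^{k-1}$. Hence the integral is zero in $\wt A(X)$.
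\epf

\begin{prop}\label{push}
If $P\supset B$ and $f\in J^L$, then $\pi_*\wt f_P=(\tau_Gf)(\cE)$.
\end{prop}
\pf First let $P=B$. The ideal $J^T$ is $W$-stable. Let $\epsilon(f)$ be the difference of the two sides.

Suppose that $f$ is fixed by a simple reflection $s_\alpha$. Let $Q\supset B$ be the corresponding minimal parabolic subgroup, $M$ its Levi subgroup and $\cM$ the tautological $M$-bundle on $Y_Q$. Then $f\in J^M$. For $\rho:Y_B\to Y_Q$ we have $\rho_*\rho^*=0$, so (\ref{trans}) and Proposition \ref{rankone} give $\rho_*\wt f_B=(\partial_MD_\alpha f)(\cM)$. By (iii) and (\ref{anti}),
\[
\pi_*\wt f_B=(\partial_GD_\alpha f)(\cE).
\]
On the other hand $s_\alpha$ permutes the positive roots $\beta\ne\alpha$, and
\[
\partial_GD_{s_\alpha\beta}f=\partial_G(s_\alpha D_\beta f)=-\partial_GD_\beta f.
\]
These roots therefore cancel in $\tau_Gf$, and $\epsilon(f)=0$.

It follows that $\epsilon(s_\alpha f)=-\epsilon(f)$ for all $f\in J^T$ and all simple $\alpha$. So we may replace $f$ by its antisymmetrization, which has the form $\delta_Gg$ with $g\in J^G$. Then $\pi_*\wt f_B=0$ by Proposition \ref{vanish}. Also $\tau_Gf=0$, since each $D_\beta f$ is fixed by $s_\beta$. This settles the case $P=B$.

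For general $P$, multiply (\ref{trans}) by $\delta_L(\cT)$ and integrate along $\rho:Y_B\to Y_P$. We have $\rho_*\delta_L(\cT)=1$, and Proposition \ref{vanish} for the group $L$ removes the term $\beta_L(f)$. Thus $\wt f_P$ is the fibre integral of the Bott-Chern form of $\delta_Lf$ on $Y_B$, and the first case applies.
\epf

Taking $f=(\phi-\phi')g$, with $\phi\in S^G$ and $g\in S^L$, we obtain
\begin{equation}\label{comm}
\pi_*\bigl(\wt\phi\,g(\cL)\bigr)=\bigl(\tau_G(\phi g)-\phi\,\tau_Gg\bigr)(\cE).
\end{equation}

\noindent{\bf Remark.} When $X$ is a point and $f$ is a power of an ample weight, the integral in Proposition \ref{push} is twice a height. These heights were computed as sums over roots in [KK], and that formula suggested the operators $D_\alpha$. For projective bundles, compare [Mou].

\section{Calculating closed Bott-Chern forms}\label{closed}

Equation (\ref{comm}) says that the Bott-Chern form measures the failure of $\tau_G$ to commute with invariants. There is no failure when the form $g(\cL)$ is zero. By (i), that condition survives a change of complex structure on the fibres, so we can use it for every $M\in\Sigma(L)$.

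\begin{thm}\label{main}
Let $\cE$ be any hermitian $G$-bundle on a complex manifold $X$, let $P\supset B$ be a parabolic subgroup with Levi subgroup $L$, and let $f\in J^L$. If the Bott-Chern form $\wt f$ on $Y_P$ is closed, then
\[
\wt f=\sum_{M\in\Sigma(L)}(D_Mf)(\cL)\qquad\text{in }\wt A(Y_P).
\]
For $P=B$ this is formula (\ref{intro}).
\end{thm}
\pf The hypothesis gives $f(\cL)=dd^c\wt f=0$. Fix $M\in\Sigma(L)$ and choose a parabolic subgroup $Q$ with Levi subgroup $M$; it need not contain $P$. Let $P_1$ be the product of $P\cap M$ with the unipotent radical of $Q$. This is a parabolic subgroup with Levi subgroup $L$, and $Y_{P_1}\to Y_Q$ is the flag bundle of type $P\cap M$ of the tautological $M$-bundle $\cM$. By (i), $f(\cL)$ vanishes on $Y_{P_1}$ too.

Apply (\ref{comm}) to $\cM$. It holds for $g\in R^L$, since the second factor only contributes closed forms from $X$. Taking $g=bf$ we find, for all $\phi\in S^M$ and $b\in S^L$,
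\[
\bigl(\tau_M(\phi bf)-\phi\,\tau_M(bf)\bigr)(\cM)=0\qquad\text{in }\wt A(Y_Q).
\]
Let $h\in S^L$ and write $h=\sum\psi_\nu b_\nu$, with $\psi_\nu=\partial_M(\delta_Lhb_\nu^*)\in S^M$. By (\ref{DM}),
\[
\sum_\nu\psi_\nu\,\tau_M(b_\nu f)=\partial_M(\delta_Lh\,D_Mf).
\]
Hence $\tau_M(hf)$ and $\partial_M(\delta_Lh\,D_Mf)$ define the same class in $\wt A(Y_Q)$. Integrate over the fibres of $Y_Q\to X$. The sign in (iii) is common to both sides, and (\ref{anti}) gives
\[
\partial_G\bigl(\delta_M\tau_M(hf)\bigr)(\cE)=\partial_G(\delta_Lh\,D_Mf)(\cE)\qquad\text{in }\wt A(X).
\]

Now sum over $M$. By (\ref{split}) and Proposition \ref{push} the left hand sides add up to $\pi_*(\wt f\,h(\cL))$. By (iii) the right hand sides add up to $\pi_*\sum_M(h\,D_Mf)(\cL)$. So if $\eta$ is a closed form representing $\wt f-\sum_M(D_Mf)(\cL)$, then
\begin{equation}\label{orth}
\pi_*\bigl(\eta\,h(\cL)\bigr)=0\quad\text{in }\wt A(X),\qquad\text{for all }h\in S^L.
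\end{equation}
Choose dual homogeneous bases $\{h_\nu\}$, $\{h_\nu^*\}$ of $S^L$ over $S^G$. By the Leray-Hirsch theorem and the Gysin formula, $\eta$ differs from $\sum_\nu\pi^*\pi_*(\eta\,h_\nu(\cL))\,h_\nu^*(\cL)$ by an exact form. Each summand vanishes in $\wt A(Y_P)$ by (\ref{orth}), and so does $\eta$.
\epf

\noindent{\bf Remarks.} (a) Characteristic forms are closed, so the hypothesis is necessary. If $X$ is compact K\"ahler, then so is $Y_P$, and by the $\partial\dbar$-lemma the hypothesis just says that $f(\cL)=0$.

(b) The conclusion pulls back to every holomorphic flag in $\cE$. It is not enough to assume closedness after pulling back by one section. On a compact curve, for instance, the form $\vartheta$ of \S\ref{fibre} is always closed. Rescaling the second fundamental form changes its integral and leaves all characteristic forms as they were.

(c) The reduction to relative rank one resembles that in the Gindikin-Karpelevich formula for the $c$-function.

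\medskip
Let $G$ be semisimple and $\cE$ flat. Then $\phi_i(\cE)=0$, and we may drop the primed variables. For $f=\sum\phi_ig_i$ in $S^L$ we put $\wt f=\sum\wt\phi_i\,g_i(\cL)$. This is well defined as before, because the $\phi_i$ form a regular sequence in $S^L$. Let $I^L\subset S^L$ be the ideal of polynomials whose characteristic form on $G/P$ is zero. By Borel's description of $H^*(G/P,\R)$, it lies in $(\phi_1,\ldots,\phi_l)$.

\begin{cor}\label{flat}
Let $G$ be semisimple, $\cE$ flat and $f\in(\phi_1,\ldots,\phi_l)\subset S^L$. Then $\wt f$ is closed if and only if $f\in I^L$, and in that case $\wt f=\sum_M(D_Mf)(\cL)$.
\end{cor}
\pf If $\wt f$ is closed, then $f(\cL)=0$ on each fibre. Conversely let $f\in I^L$. By (ii), $\wt f$ has a representative which in every flat local trivialization is the pull-back of one $K$-invariant form $\eta$ on $G/P$, and $dd^c\eta=0$. The $\partial\dbar$-lemma and averaging over $K$ give $\eta=\eta_0+\partial\eta_1+\dbar\eta_2$, with all $\eta_j$ invariant and $\eta_0$ closed. Invariant forms glue to forms on $Y_P$. Hence $\wt f$ is closed and Theorem \ref{main} applies.
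\epf

\section{Calculations for projectively flat bundles}\label{projflat}

We call $\cE$ {\em projectively flat} if its curvature takes values in the centre of $\g$. The associated bundle for the adjoint group is then flat and has the same flag bundles, so Corollary \ref{flat} applies to it. We now look at the Bott-Chern forms of the invariants themselves.

Let $P\supset B$. Let $\xi$ be the element of the span of the coroots on which the simple roots of $L$ vanish and the other simple roots take the value $1$. It defines a grading $\g=\bigoplus\g_j$ with $\g_0=\fl$, and a directional derivative $\nabla_\xi:S^G\to S^L$. A hermitian $P$-bundle is {\em horizontal} if the restriction of $\theta$ to its $L_c$-bundle takes values in $\g_{-1}\oplus\g_0\oplus\g_1$. For flags of vector bundles this is Griffiths transversality. It is automatic when the unipotent radical of $P$ is abelian; we then say that $P$ is {\em hermitian symmetric}. Put $\cH_k=1+\frac12+\cdots+\frac1k$.

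\begin{thm}\label{horiz}
Consider a horizontal hermitian $P$-bundle whose $G$-bundle is projectively flat. Let $\phi=\chi\psi$, where $\chi$ is a polynomial in the characters of $G$ and $\psi$ is a homogeneous invariant of the adjoint group, of degree $k\geqslant2$. Then
\[
\wt\phi=\cH_{k-1}\,(\nabla_\xi\phi)(\cL).
\]
\end{thm}
\pf We have $\wt\chi=0$ and $\nabla_\xi\chi=0$. By Proposition \ref{bc} we may thus assume that $G$ is adjoint, $\cE$ is flat and $\phi=p_k^V$. Use the sequences (\ref{steps}) with $\gamma=\xi$. By horizontality the connection matrix of $\cV$ is block tridiagonal. Since $\cV$ is flat, the curvature matrix of $\cV_{\leqslant j}$ is supported in the diagonal block of $V_j$. In (\ref{cowen}) the matrix $K(u)$ is therefore block diagonal, with upper block $(1-u)K_{E'}$, and the $j$-th sequence contributes
\[
k\,p_{k-1}(\cV_{\leqslant j-1})\int_0^1\frac{(1-u)^{k-1}-1}u\,du=-k\cH_{k-1}\,p_{k-1}(\cV_{\leqslant j-1}).
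\]
In $\wt A(X)$ power sums are additive in exact sequences, and in particular $\sum_ip_{k-1}(\cV_i)=0$. If $m$ is the largest weight of $\xi$ on $V$, summing over $j\leqslant m$ gives
\[
\wt\phi=-k\cH_{k-1}\sum_i(m-i)\,p_{k-1}(\cV_i)=\cH_{k-1}\sum_iki\,p_{k-1}(\cV_i).
\]
The last sum is $(\nabla_\xi p_k^V)(\cL)$.
\epf

For a maximal parabolic subgroup of $GL_n$ this is the case settled in [T1], Theorems 3 and 5, and the proof above repeats that calculation at each step of a filtration. The same combination of harmonic numbers and weighted power sums occurs in the conjectures of Maillot and Roessler [MR].

It is suggested in [T1], \S 6, that projectively flat bundles are the most general ones whose Bott-Chern forms are always closed. We confirm this, and show that the restriction on $P$ is also forced.

\begin{prop}\label{sharp}
{\em (a)} Let $E$ be a hermitian vector bundle of rank $n$ on a manifold of dimension at least two, and let $0<r<n$. If $\wt{p_2}$ is closed for every local holomorphic subbundle of rank $r$, then $E$ is projectively flat.

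\noindent{\em (b)} Let $G$ be semisimple. The Bott-Chern form of the Killing form on $G/P$ is closed if and only if $P$ is hermitian symmetric.
\end{prop}
\pf (a) Extend an orthonormal basis of $E_x$ to a holomorphic frame $e_1,\ldots,e_n$ whose connection matrix vanishes at $x$, and let $k_{ij}$ be the entries of $K_E$ at $x$. For a holomorphic function $z$ vanishing at $x$, let $E'$ be spanned by $e_1+ze_n,e_2,\ldots,e_r$, and put $v=\frac i{2\pi}dz\wedge d\bar z$. Compared with the case $z=0$, the first diagonal entry of $K_{E'}$ at $x$ decreases by $v$, the last one of $K_{E''}$ increases by $v$, and the other entries are unchanged. The hypothesis implies $\Tr K_{E'}^2+\Tr K_{E''}^2=\Tr K_E^2$, so $v\wedge(k_{nn}-k_{11})=0$. The forms $v$ span the $(1,1)$-forms at $x$. As the dimension is at least two, $k_{11}=k_{nn}$. This holds in every orthonormal basis, so $K_E$ is scalar.

(b) One direction follows from Theorem \ref{horiz}. For the other, (i) shows that the curvature of $\cL$ at the base point is
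\begin{equation}\label{curv}
\Omega(u,v)=-[u,v]_{\fl},\qquad u,v\in\textstyle\bigoplus_{j\ne0}\g_j .
\end{equation}
Let $\langle\ ,\ \rangle$ be the Killing form. On $u,v\in\g_1$ and $u',v'\in\g_{-1}$, the form $\langle\Omega,\Omega\rangle$ is a nonzero constant times
\[
\langle[u,u'],[v,v']\rangle-\langle[u,v'],[v,u']\rangle=\langle[u,v],[u',v']\rangle ,
\]
by the Jacobi identity. Take for $u',v'$ the conjugates of $u,v$ with respect to $K$. If $\langle\Omega,\Omega\rangle=0$, it follows that $[\g_1,\g_1]=0$. Since $\g_1$ generates $\bigoplus_{j>0}\g_j$, the subgroup $P$ is hermitian symmetric.
\epf

\section{Arithmetic characteristic classes}\label{arith}

From now on $G$ is a simply connected semisimple Chevalley group over $\Z$, and $K$ is the compact form given by a Chevalley basis. For $P\supset B$ let $\bY_P=G/P$, a smooth projective scheme over $\Spec\Z$. We refer to [GS1] for the ring $\wh{CH}(\bY_P)$, the curvature map $\omega$, and the map $a$ from differential forms. They satisfy $\omega(a(\eta))=dd^c\eta$ and $a(\eta)z=a(\eta\,\omega(z))$.

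As in [T1], \S 8 and [T2], \S 6, the Bruhat decomposition gives an exact sequence
\[
0\longrightarrow\wt A(\bY_{P,\R})\stackrel a\longrightarrow\wh{CH}(\bY_P)_\Q\longrightarrow CH(\bY_P)_\Q\longrightarrow0,
\]
and identifies $CH(\bY_P)_\Q$ with the rational cohomology of $\bY_P(\C)$. The first term consists of the real classes with the usual parity under complex conjugation. By the $\partial\dbar$-lemma, $a$ maps
\[
H_P=H^*(\bY_P(\C),\R)=S^L/(\phi_1,\ldots,\phi_l)
\]
isomorphically onto the kernel of $\omega$.

A weight $\mu$ defines a line bundle on $\bY_B$. We give it the $K$-invariant metric for which an integral generator at the base point has norm one, and denote its arithmetic first Chern class by $\wh\mu$. The map $\mu\mapsto\wh\mu$ extends to a ring homomorphism $f\mapsto f(\wh x)$ on the ring $S_\Q$ of rational polynomials. We choose the $\phi_i$ in $S_\Q$.

\begin{prop}\label{classes}
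There is a unique ring homomorphism $f\mapsto\wh f$ from $S^L_\Q$ to $\wh{CH}(\bY_P)_\Q$ such that, for $\rho:\bY_B\to\bY_P$,
\begin{equation}\label{hat}
\rho^*\wh f=f(\wh x)-a(\beta_L(f)).
\end{equation}
We have $\omega(\wh f)=f(\cL)$. If $f\in(\phi_1,\ldots,\phi_l)$, then $\wh f=a(\wt f)$.
\end{prop}
\pf The projection formula gives $\rho_*(\delta_L(\wh x)\rho^*z)=z$, so $\rho^*$ is injective. By (\ref{leib}) the right hand side of (\ref{hat}) is multiplicative in $f$, and its curvature is $f(\cL)$. We must show that it is a pull-back, and it is enough to do so for power sums.

Let $V$ be a representation of $L$ on a free $\Z$-module, with a metric invariant under $L_c$ and complex conjugation. Let $\cV$ be the associated hermitian bundle on $\bY_P$. Each weight space $V_\mu$ is a hermitian bundle over $\Spec\Z$, with arithmetic Chern character $m_\mu+a(c_\mu)$, say. The group $W_L$ is represented by elements of $L(\Z)\cap K$ ([KK], \S 2), so $c_{w\mu}=c_\mu$ for $w\in W_L$. The filtration (\ref{steps}) of $\rho^*\cV$ is defined over $\Z$, and its quotients are orthogonal sums of the $V_\mu$ tensored with the line bundles of weight $\mu$. For each exact sequence one has $\wh{ch}(E')+\wh{ch}(E'')-\wh{ch}(E)=a(\wt{ch})$ ([GS2], Theorem 4.8). Adding these identities gives
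\[
\sum_\mu m_\mu e^{\wh\mu}-a\Bigl(\beta_L\Bigl(\sum_\mu m_\mu e^\mu\Bigr)\Bigr)=\rho^*\wh{ch}(\cV)-a\Bigl(\sum_\mu c_\mu e^\mu\Bigr).
\]
The last sum is a $W_L$-invariant cohomology class, hence comes from $H_P$. This proves existence.

Taking $P=G$ we get $\phi_i(\wh x)=a(\beta_G(\phi_i))$, because $\deg\phi_i\geqslant2$ and $\wh{CH}{}^k(\Spec\Z)=0$ for $k\geqslant2$. For any $P$, equations (\ref{trans}) and (\ref{hat}) then give $\wh\phi_i=a(\wt\phi_i)$. The last assertion follows on multiplying by classes $\wh g_i$.
\epf

For $G=SL_n$ and the standard representations of the blocks of $L$, with their standard metrics, all $c_\mu$ vanish. In that case the $\wh f$ are the usual arithmetic characteristic classes of the tautological quotient bundles.

\section{Arithmetic Chow rings of flag varieties}\label{rings}

The {\em tautological ring} $\wh R(\bY_P)$ is the subring of $\wh{CH}(\bY_P)_\Q$ generated by the classes $\wh f$ and by $a(H_P)$. Equivalently, it consists of all classes whose curvature is $f(\cL)$ for some $f\in S^L_\Q$. If $P$ is hermitian symmetric, these forms are exactly the harmonic forms with rational cohomology class, so $\wh R(\bY_P)$ is the Arakelov Chow ring $CH(\overline{\bY}_P)_\Q$. The integral Arakelov Chow ring is the inverse image of $CH(\bY_P)$ in it.

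Following [Ma] and [T1], we make $\mathcal A_P=S^L_\Q\oplus H_P$ into a ring by
\[
(f,c)(g,e)=(fg,\ fe+gc),
\]
and write $\wh f$ for $(f,0)$ and $a(c)$ for $(0,c)$. For a weight $\lambda$, let $N(\lambda)$ be one more than the number of positive roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle\ne0$.

\begin{thm}\label{pres}
{\em (a)} For every $P\supset B$, the ring $\wh R(\bY_P)$ is the quotient of $\mathcal A_P$ by the relations
\[
\wh f=\sum_{M\in\Sigma(L)}a(D_Mf),
\]
where $f$ runs over any set of generators of the ideal $I^L\cap S^L_\Q$.

\noindent{\em (b)} The ring $\wh R(\bY_B)$ is the quotient of $\mathcal A_B$ by the relations
\[
\wh\lambda^{\,N}=\sum_{\alpha>0}\sum_{m=1}^N\frac{(-1)^{m-1}}m\binom Nm\langle\lambda,\alpha^\vee\rangle^m\,a(\alpha^{m-1}\lambda^{N-m}),\qquad N=N(\lambda),
\]
where $\lambda$ runs over the $W$-orbits of the fundamental weights.

\noindent{\em (c)} If $P$ is hermitian symmetric and $d_i=\deg\phi_i$, then $CH(\overline{\bY}_P)_\Q$ is the quotient of $\mathcal A_P$ by the relations
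\[
\wh\phi_i=\cH_{d_i-1}\,a(\nabla_\xi\phi_i),\qquad1\leqslant i\leqslant l.
\]
\end{thm}
\pf (a) The map $(f,c)\mapsto\wh f+a(c)$ is a ring homomorphism from $\mathcal A_P$ onto $\wh R(\bY_P)$. If $(f,c)$ is in its kernel, taking curvatures shows that $f\in I^L$. For such $f$, Proposition \ref{classes} and Corollary \ref{flat} give $\wh f=a(\wt f)$ with $\wt f=\sum_MD_Mf$ in $H_P$. As $a$ is injective, the kernel consists of the pairs $(f,-\wt f)$ with $f\in I^L\cap S^L_\Q$. Since $f\mapsto\wt f$ is $S^L$-linear, generators of this ideal give generators of the kernel.

(b) The ideal of polynomial relations among the curvature forms of the homogeneous hermitian line bundles on $G/B$ is generated by the powers $\lambda^{N(\lambda)}$, with $\lambda$ conjugate to a fundamental weight ([PSS], \S 2). These polynomials are rational, so they also generate the ideal of relations over $\Q$. Now $D_M=D_\alpha$, and
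\[
D_\alpha(\lambda^N)=\int_0^1\frac{\lambda^N-(\lambda-t\langle\lambda,\alpha^\vee\rangle\alpha)^N}{t\alpha}\,dt .
\]
Expanding the power gives the stated sum.

(c) By Theorem \ref{horiz}, $\wt\phi_i$ is the closed form $\cH_{d_i-1}(\nabla_\xi\phi_i)(\cL)$. Hence $I^L=(\phi_1,\ldots,\phi_l)$, and the description of the kernel in (a) applies.
\epf

\noindent{\bf Examples.} For $SL_n/B$, with positive roots $x_i-x_j$ for $i<j$, there is one relation for each proper nonempty subset $I$ of $\{1,\ldots,n\}$. With $x_I=\sum_{i\in I}x_i$ and $N=|I|(n-|I|)+1$, it reads
\[
\wh x_I^{\,N}=\sum_{i\in I,\ j\notin I}\sgn(j-i)\;a\left(\int_0^1\frac{x_I^N-(x_I-t(x_i-x_j))^N}{t(x_i-x_j)}\,dt\right).
\]
When $n=3$ we have $\wh x_1+\wh x_2+\wh x_3=0$, and the complete list is
\[
\wh x_1^{\,3}=\tfrac52\,a(x_1^2),\qquad
\wh x_2^{\,3}=\tfrac12\,a(x_1^2-x_3^2),\qquad
\wh x_3^{\,3}=-\tfrac52\,a(x_3^2).
\]
The outer relations are pulled back from projective planes and express their height $5/4$. The middle one is not pulled back from any grassmannian.

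For the grassmannian, part (c) is the presentation of [T1], Theorem 6, written in power sums. For the Cayley plane it gives six relations, with coefficients $\cH_1,\cH_4,\cH_5,\cH_7,\cH_8,\cH_{11}$. For the Freudenthal variety it gives seven, with coefficients $\cH_1,\cH_5,\cH_7,\cH_9,\cH_{11},\cH_{13},\cH_{17}$.

For any other given $P$, the ideal $I^L$ can be found from (\ref{curv}) by linear algebra, since it contains every homogeneous element of $S^L$ of degree greater than $\dim G/P$. We do not know a uniform list of its generators. By Theorem \ref{pres}(a), any such list would yield a presentation of $\wh R(\bY_P)$ with no further calculation of secondary forms.

\end{document}
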